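# Energy Allocation and Task Offloading for Wireless Powered Mobile Edge Computing with Nonlinear Rectifiers and Individual Deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xu and Cui found the minimum-energy offline policy for a single-user wireless powered mobile edge computing (MEC) system. Their solution assumes a linear rectifier, an unlimited battery and one common deadline, and they left nonlinear rectifiers and individual deadlines open. This paper treats an arbitrary nondecreasing rectifier characteristic, any battery capacity and peak power, and individual deadlines. First, for deadlines that follow the order of arrival, we show that the water-filling structure survives the loss of convexity. We use it to obtain a fully polynomial-time approximation scheme (FPTAS) that meets every constraint exactly. Next, we prove that exact optimization is NP-hard for every fixed logistic rectifier, even with one task. Finally, for arbitrary deadlines, we give a polynomial-time scheme that comes within a factor $1+\epsilon$ of the optimum for a user who consumes $1+\epsilon$ times as much energy. This allowance cannot be removed: unless P = NP, one out-of-order task already rules out an FPTAS.

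## I. Introduction

In wireless powered MEC, an energy transmitter (ET) charges a device by wireless power transfer (WPT). The device spends this energy on computing locally and on offloading to an access point. When channels and workloads vary over time, neither energy nor task bits can be used before they arrive, so the transmit powers and the task schedule must be designed together.

Wang, Xu and Cui [1] solved this design problem for one user with known channels and arrivals. They showed that the ET transmits only at *causality dominating slots* (CDSs), whose WPT gain exceeds all earlier gains, and that the user follows a staircase water-filling rule. The notion of a CDS comes from [2]. The offline solution was extended to several users in [3], again with a linear rectifier, a sufficiently large battery and a common deadline. Online control for long-term objectives is studied in [4], [5].

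Practical rectifiers have a turn-on region and saturate [6], [7]. Optimal designs for such rectifiers exist in several communication settings without dynamic task arrivals, e.g., [8], [9]. In the problem of [1], nonlinearity destroys both convexity and the decomposition into separate ET and user problems. The concluding section of [1] poses this case, and that of individual deadlines, as open. To our knowledge, no polynomial-time method with a global guarantee was known for the nonconvex problem. Our results are as follows.

- Under static channels and a common deadline, the task allocation of [1] is optimal for every rectifier (Theorem 1).
- Under time-varying channels, we extend the structural results [1, Theorems 2 and 3] to nonlinear rectifiers, finite batteries and individual deadlines (Theorem 2 and Proposition 1).
- Our main result is an FPTAS for every nondecreasing rectifier, provided that deadlines follow the order of arrival (Theorem 3). Polynomial dependence on $\log(1/\epsilon)$ is impossible unless P = NP (Theorem 4).
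- For arbitrary deadlines, the same guarantee holds with an $\epsilon$ energy allowance (Theorem 5). Without the allowance it fails unless P = NP (Theorem 6).

Several ingredients have precedents. For a *given* energy supply, it is known that the optimal rate changes only when a data or battery constraint is tight [10], [11]. Lemma 2 adapts that argument. Discretizing cost while maximizing inventory comes from lot-sizing [12], where arbitrary monotone costs admit an FPTAS [13]. Those problems have one inventory and fixed demands, whereas here the battery and the task buffer are two coupled continuous inventories. The new observation is that one of the two is pinned whenever the rate changes, so neither has to be rounded. We also use parametric search [14], an exchange argument like Moore's [15], and an interval recursion in the style of Baptiste [16]. Theorem 6 follows the pattern of the hardness proof for two-dimensional knapsack [17].

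Section II formulates the problem. Sections III and IV treat static and time-varying channels. Section V treats arbitrary deadlines, and Section VI concludes. The longer proofs are in the Appendix.

*Notation:* $[x]^+=\max(x,0)$, $\mathcal N=\{1,\dots,N\}$, and $0<\epsilon\le1$. Empty sums are zero.

## II. System Model and Problem Formulation

There are $N$ slots of length $\tau$. In slot $i$, the power gains for WPT (after beamforming) and for offloading are $h_i>0$ and $g_i>0$. As in the offline problem of [1], all data are known in advance.

### A. Task Execution at User

Task $k\in\{1,\dots,K\}$ has $A_k>0$ divisible input-bits and must be executed in the window $\mathcal W_k=\{r_k,\dots,f_k\}\subseteq\mathcal N$. Let $x_{k,i}\ge0$ be the amount executed in slot $i\in\mathcal W_k$. The total $x_i$ in slot $i$ is split into $\ell_i\ge0$ local bits and $d_i\ge0$ offloaded bits:
$$\sum_{i\in\mathcal W_k}x_{k,i}=A_k,\qquad \ell_i+d_i=x_i\triangleq\sum_{k:\,i\in\mathcal W_k}x_{k,i}.\tag{1}$$
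The corresponding energies are those of [1]:
$$E^{\rm loc}(\ell)=\frac{\zeta C^3\ell^3}{\tau^2},\qquad E_i^{\rm offl}(d)=\frac{\tau\sigma^2}{g_i}\big(2^{d/(\tau B)}-1\big).$$
Here $\zeta$ is the capacitance coefficient, $C$ the number of cycles per bit, $\sigma^2$ the noise power and $B$ the bandwidth. Let $E_i(x)$ be the minimum of $E^{\rm loc}(\ell)+E_i^{\rm offl}(d)$ over $\ell+d=x$.

**Lemma 1.** *The function $E_i$ is increasing, convex and continuously differentiable. At the computation level $\mu=E_i'(x)$, the best split is*
$$\ell(\mu)=\tau\sqrt{\frac{\mu}{3\zeta C^3}},\qquad d_i(\mu)=\tau B\Big[\log_2\frac{\mu Bg_i}{\sigma^2\ln2}\Big]^+.\tag{2}$$
*The work $X_i(\mu)=\ell(\mu)+d_i(\mu)$ and the energy $U_i(\mu)=E_i(X_i(\mu))$ are continuous and strictly increasing from $0$ to $\infty$.*

*Proof.* The pair (2) is the unique minimizer of $E^{\rm loc}(\ell)+E_i^{\rm offl}(d)-\mu(\ell+d)$ over $\ell,d\ge0$. It is therefore the best split of $X_i(\mu)$, and $\mu$ is a subgradient of $E_i$ there. Since $X_i$ is a continuous increasing bijection of $[0,\infty)$, the claims follow. ∎

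We always use this split and write $\mu_i=E_i'(x_i)$.

The deadlines are *ordered* if $r_j<r_k$ implies $f_j\le f_k$. This includes a common deadline and a common latency. Put
$$Y_i=\sum_{j\le i}x_j,\qquad \underline Y_i=\sum_{k:\,f_k\le i}A_k,\qquad \overline Y_i=\sum_{k:\,r_k\le i}A_k.$$
For ordered deadlines, amounts $x_i\ge0$ can be realized in (1) if and only if
$$\underline Y_i\le Y_i\le\overline Y_i,\qquad i\in\mathcal N.\tag{3}$$
Necessity is clear. For sufficiency, serve the tasks in an order that sorts both arrivals and deadlines.

### B. Energy Harvesting and Storage

With transmit power $p_i$, the user harvests $e_i=\tau\Phi(h_ip_i)$. We assume only that the rectifier characteristic $\Phi$ is nondecreasing and right-continuous, with $0\le\Phi(P)\le P$. Slot $i$ is *active* if $p_i>0$. The battery has capacity $S\in[0,\infty]$, starts at $b_0=0$, and must satisfy
$$b_i=\min\{S,\ b_{i-1}+e_i-E_i(x_i)\}\ge0,\qquad i\in\mathcal N.\tag{4}$$

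### C. Problem Formulation

For a peak power $p_{\max}\in(0,\infty]$, the problem is
$$(\mathcal P1):\qquad \min\ \sum_{i=1}^N\tau p_i\qquad\text{s.t. (1), (4), and }0\le p_i\le p_{\max}.$$
We assume that it is feasible and denote its value by OPT. The feasible set is closed because $\Phi$ is upper semicontinuous, so the optimal solutions form a nonempty compact set. The problem of [1] is the case $\Phi(P)=\eta P$, $S=p_{\max}=\infty$ and $f_k=N$ for all $k$.

## III. Optimal Energy and Task Allocation Under Static Channels

Let $h_i=h$, $g_i=g$, $S=\infty$ and $f_k=N$. By [1, Theorem 1 and Proposition 1], the allocation $x^*$ that minimizes $\sum_iE_i(x_i)$ subject to (3) is nondecreasing in time. Let $U^*$ be its total energy.

**Theorem 1.** *For every $\Phi$, an optimal solution of $(\mathcal P1)$ consists of $x^*$ and the nonincreasing rearrangement of any solution of*
$$\min\Big\{\sum_i\tau p_i:\ \sum_i\tau\Phi(hp_i)\ge U^*,\ 0\le p_i\le p_{\max}\Big\}.\tag{5}$$
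*If $\Phi$ is continuous, convex on $[0,\beta]$ and concave on $[\beta,\infty)$, then all active slots but at most one can be given the same power.*

*Proof.* Every feasible policy harvests at least $U^*$, so (5) is a lower bound. After rearrangement, the first $i$ slots harvest at least $iU^*/N$ and consume at most $iU^*/N$. Hence the bound is attained.

For the second claim, put $\bar p=\min(\beta/h,p_{\max})$. If two powers lie in $(0,\bar p)$, move them apart with constant sum until one reaches an endpoint. Repeat this until at most one such power remains, and then replace all powers that are at least $\bar p$ by their mean. By convexity and concavity respectively, neither operation reduces the total harvest. ∎

**Example 1.** The uniform powers used in [1] need not remain close to optimal. For $\Phi(P)=\eta[P-P_s]^+$ and $p_{\max}=\infty$, they cost $(N\tau P_s+U^*/\eta)/h$. The optimum is $(\tau P_s+U^*/\eta)/h$, so the ratio tends to $N$ as $U^*\to0$.

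## IV. Energy and Task Allocation Under Time-Varying Channels

Deadlines are ordered throughout this section, except in Proposition 1.

### A. Structure of the Optimal Solution

**Lemma 2.** *Fix powers for which (3) and (4) can be met. Among the feasible task allocations, take one that minimizes $\sum_iE_i(x_i)$. Then, for $i<N$,*
$$\begin{aligned}\mu_{i+1}>\mu_i&\ \Longrightarrow\ Y_i=\overline Y_i\ \text{ or }\ b_i=0,\\ \mu_{i+1}<\mu_i&\ \Longrightarrow\ Y_i=\underline Y_i\ \text{ or }\ b_i=S.\end{aligned}\tag{6}$$

*Proof.* Suppose $\mu_{i+1}>\mu_i$, $Y_i<\overline Y_i$ and $b_i>0$. Then $x_{i+1}>0$, and we move a small amount of work from slot $i+1$ to slot $i$. Constraint (3) still holds and $b_i$ stays positive. The saving in slot $i+1$ exceeds the extra consumption in slot $i$, so no later battery level decreases. This contradicts minimality.

Suppose instead that $\mu_{i+1}<\mu_i$, $Y_i>\underline Y_i$ and $b_i<S$. Move a small amount of work from slot $i$ to slot $i+1$. The energy saved in slot $i$ fits in the battery and exceeds the extra consumption in slot $i+1$. This is again a contradiction. ∎

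**Theorem 2.** *For every $\Phi$, problem $(\mathcal P1)$ has an optimal solution with the following properties.*

1. *The task allocation is given by (2), with levels that satisfy (6). For a common deadline and $S=\infty$, the levels are nondecreasing.*
2. *If $S=\infty$, then $j<i$ and $h_j\ge h_i$ imply $h_jp_j\ge h_ip_i$.*
3. *If $S=\infty$, the active slots are generated as follows. Start from $\mathcal I=\emptyset$. Find the first $t$ for which $\sum_{j\in\mathcal I,\,j\le t}e_j<\sum_{j\le t}E_j(x_j)$. Add to $\mathcal I$ the slot of $\{1,\dots,t\}\setminus\mathcal I$ with the largest WPT gain, taking the earliest in a tie. Repeat until no such $t$ exists.*

*Proof.* Give the slots distinct ranks $\pi_i$ that increase with $h_i$, with earlier slots ranked higher in a tie. Among the optimal solutions, first minimize $\sum_iE_i(x_i)$ and then maximize $R=\sum_i\pi_ih_ip_i$.

Lemma 2 gives (6). Under a common deadline, $Y_i=\underline Y_i$ with $i<N$ forces $\mu_i=0$. So the level cannot fall when $S=\infty$, which proves property 1.

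If property 2 fails for $j<i$, exchange the received powers of the two slots. No cumulative harvest decreases, the cost does not increase, and the peak constraint is kept. But $R$ increases, a contradiction.

For property 3, suppose that all slots of $\mathcal I$ are active and that the rule next selects an inactive slot $i$. Feasibility at $t$ gives an active slot $j\le t$ outside $\mathcal I$, and $\pi_j<\pi_i$. Move its received power to slot $i$. The constraints before $t$ are met by $\mathcal I$ alone, and those from $t$ onward are unchanged. Again the cost does not increase, the peak constraint is kept, and $R$ increases. Thus only active slots are selected. At termination $\mathcal I$ alone meets the demand, so by optimality no other slot is active. ∎

For smooth rectifiers, the levels factor into a task term and an energy term.

**Proposition 1.** *Let the deadlines be arbitrary, let $p_{\max}=\infty$, and let $\Phi$ be continuously differentiable with $\Phi'>0$. Every optimal solution admits energy prices $\lambda_i\ge0$, with $\lambda_{N+1}=0$, and task levels $\omega_k\ge0$ such that:*

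- *$\lambda_ih_i\Phi'(h_ip_i)\le1$, with equality at active slots;*
- *$\lambda_{i+1}<\lambda_i$ only if $b_i=0$, $\lambda_{i+1}>\lambda_i$ only if $b_i=S$, and $\lambda_i=0$ if the battery overflows in slot $i$;*
- *$\lambda_i\mu_i\ge\omega_k$ for $i\in\mathcal W_k$, with equality if $x_{k,i}>0$.*

*For concave $\Phi$, every feasible solution that satisfies these conditions is optimal.*

*Proof.* Replace (4) by the equivalent constraints $0\le b_i\le S$ and $b_i\le b_{i-1}+\tau\Phi(h_ip_i)-E_i(x_i)$, with the $b_i$ as variables. Increasing all powers preserves the linear constraints and relaxes each nonlinear one at a positive rate. The Karush–Kuhn–Tucker conditions are therefore necessary. They are the stated conditions, with $\lambda_i$ attached to the nonlinear constraints and $\omega_k$ to (1). For concave $\Phi$ the program is convex, so they are also sufficient. ∎

**Remark 1.** In the setting of [1], put $h_i'=\max_{j\le i}h_j$. The prices are nonincreasing, so $\lambda_i\le1/(\eta h_i')$. Hence active slots are CDSs, up to ties. If $x_i>0$, the battery stays nonempty between the last active slot $j\le i$ and slot $i$, so $\lambda_i=\lambda_j=1/(\eta h_i')$. It follows that $\mu_i=\eta h_i'\max_{k:\,r_k\le i}\omega_k$, with an empty maximum read as zero. Substitution in (2) recovers the staircase water-filling formula of [1, Theorem 3].

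### B. Obtaining a Globally Near-Optimal Solution

For nonconcave $\Phi$, local conditions do not certify optimality. We now use Lemma 2 to search globally.

As in [1], a scalar water-filling equation is regarded as exactly solvable. A *step* is an arithmetic operation, a comparison, an evaluation of one of the model's functions, or the solution of $\sum_{j\in I}X_j(\mu)=c$ or $\sum_{j\in I}U_j(\mu)=c$ on an interval $I$ of slots. Remark 2 addresses finite precision.

Some slot executes at least $\overline Y_N/N$ bits, and $\Phi(P)\le P$. Therefore
$$\mathrm{OPT}\ge V_0\triangleq\frac{\min_iE_i(\overline Y_N/N)}{\max_ih_i}>0.$$
For a trial cost $V$, put $m=\lceil2N/\epsilon\rceil$, $\delta=V/m$ and $L=m+N$. Spending $n$ *units* in slot $i$ means setting $p_i=\min(n\delta/\tau,p_{\max})$. This costs at most $n\delta$, and we denote the harvest by $e_i(n)$. Rounding a solution of cost $c\le V$ up to whole units keeps it feasible and uses at most $c/\delta+N\le L$ units.

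**Lemma 3.** *Let $c\ge V_0$. Suppose a routine either fails or returns a feasible solution with at most $L$ units. Suppose also that, whenever $V\ge c$, it returns one with at most $c/\delta+N$ units. Run it for $V=V_0,2V_0,4V_0,\dots$. Then the first solution returned costs at most $(1+\epsilon)c$ and is found within $2+\log_2(c/V_0)$ runs.*

*Proof.* At the first success $V<2c$, so $N\delta\le\epsilon V/2\le\epsilon c$. If $V\ge c$, the cost is at most $c+N\delta$. Otherwise it is at most $L\delta=V+N\delta<c+N\delta$. ∎

A *state* at the end of slot $s$ is a pair $(Y_s,b_s)$. A *segment* from $s$ to $t>s$ uses one level $\mu$ and unit counts $n_{s+1},\dots,n_t$. It evolves by
$$Y_i=\min\{\overline Y_i,\ Y_{i-1}+X_i(\mu)\},\quad\text{subject to }Y_i\ge\underline Y_i,\tag{7}$$
$$b_i=\min\{S,\ b_{i-1}+e_i(n_i)-U_i(\mu)\},\quad\text{subject to }b_i\ge0.\tag{8}$$
The energy $U_i(\mu)$ is charged even if the task buffer runs empty, so the two recursions interact only through $\mu$. Raising $\mu$ can only help (7), and lowering it can only help (8).

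At slot $t$ there are two *work targets*, $Y_t\ge\underline Y_t$ and $Y_t\ge\overline Y_t$. There are also two *battery targets*, $b_t\ge0$ and $b_t\ge S$, the latter omitted if $S=\infty$.

**Algorithm 1 (one run, for a given $V$).**

- **a) Initialize.** Store the state $(0,0)$ at slot $0$ with budget $0$.
- **b) Extend.** For $t=1,\dots,N$, each budget $n'\le L$ and each target at $t$, try every state stored at a slot $s<t$ with a budget $n\le n'$. Allow the segment at most $n'-n$ units.
  - For a work target, take the *smallest* $\mu$ that meets (7) and the target. Choose the units to maximize $b_t$ subject to (8).
  - For a battery target, take the *largest* $\mu$ for which some choice of units meets (8) and the target. Then check (7).
- **c) Store.** Among the successful trials for $(t,n')$ and a work target, keep one with the largest $b_t$. For a battery target, keep one with the largest $Y_t$.
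- **d) Output.** Trace back from a state stored at slot $N$ with the smallest budget. Fail if there is none.

**Theorem 3.** *For ordered deadlines and every $\Phi$, $S$ and $p_{\max}$, Algorithm 1 with the doubling of Lemma 3 returns an exactly feasible solution of cost at most $(1+\epsilon)\mathrm{OPT}$. There are at most $2+\log_2(\mathrm{OPT}/V_0)$ runs. Given the curves in (3), each run takes $O(N^4L^6)$ steps, where $L=O(N/\epsilon)$.*

*Proof.* Along any sequence of segments, the user executes $Y_i-Y_{i-1}\in[0,X_i(\mu)]$ bits in slot $i$ and consumes at most $U_i(\mu)$. Its actual battery level is therefore at least that in (8), and every output is feasible.

Now let $V\ge\mathrm{OPT}$. Round an optimal power allocation up to unit counts $\hat n_i$, and apply Lemma 2 *to these rounded powers*. This gives levels $\hat\mu_i$ and states $(\hat Y_i,\hat b_i)$. Cut the horizon after every slot at which the level changes, and after slot $N$. By (6) and $\hat Y_N=\overline Y_N$, at each cut $t$ some target holds with equality.

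We claim that the state stored for this target, at slot $t$ with budget $\sum_{i\le t}\hat n_i$, is at least $(\hat Y_t,\hat b_t)$ in both coordinates. By induction, start from such a state at the preceding cut $s$, or from $(0,0)$ if $s=0$. Let $\hat\mu$ be the level between the two cuts. Since (7) and (8) are monotone in the initial state, the segment with level $\hat\mu$ and units $\hat n_i$ is admissible and ends at or above $(\hat Y_t,\hat b_t)$. There are two cases.

- If the tight target is a work target, the algorithm chooses $\mu\le\hat\mu$ and obtains $Y_t\ge\hat Y_t$. The units $\hat n_i$ still satisfy (8) at this lower level, so the maximized $b_t$ is at least $\hat b_t$.
- If it is a battery target, the algorithm chooses $\mu\ge\hat\mu$ and obtains $b_t\ge\hat b_t$. Recursion (7) is still satisfied at this higher level, and $Y_t\ge\hat Y_t$.

Step c) keeps a state that meets the same target and is at least as large in the other coordinate. This proves the claim.

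A state is therefore stored at slot $N$ with budget $\sum_i\hat n_i\le\mathrm{OPT}/\delta+N$, and Lemma 3 applies with $c=\mathrm{OPT}$. There are $O(N^2L^2)$ trials. Appendix A carries out each in $O(N^2L^4)$ steps. ∎

**Remark 2.** Exact root finding can be replaced by bisection. The levels $\hat\mu_i$ are at most $3\zeta C^3\overline Y_N^2/\tau^2$. On this range, restrict $\mu$ to a uniform grid whose neighboring values of $U_i$ differ by at most $\rho$, and credit each slot with energy $\rho$. Rounding each $\hat\mu_i$ up leaves the proof intact. The cost guarantee then holds with an energy tolerance of $\rho$ per slot, and the running time depends on $\rho$ only through $\log(1/\rho)$.

### C. Hardness of Exact Optimization

Call $\Phi$ *bitangent* if there are constants $\alpha\ge0$, $\eta,\kappa>0$ and $0\le P_0<P_1$ such that
$$\Phi(P)\le\alpha+\eta P-\kappa\min\{1,|P-P_0|,|P-P_1|\}^2\quad\text{for all }P\ge0,\tag{9}$$
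with equality at $P_0$ and $P_1$. We also require that $\alpha,\eta,P_0,P_1$ can be computed to $n$ bits in time polynomial in $n$.

The logistic model [6], with rational parameters and a positive inflection point, is bitangent. Take $\alpha=P_0=0$ and let $P_1$ be the unique maximizer of $\Phi(P)/P$, with maximum $\eta$. Then (9) follows from $\Phi'(0)<\eta$, $\Phi''(P_1)<0$ and the boundedness of $\Phi$. The piecewise linear model with a positive sensitivity threshold and saturation [7] is bitangent as well.

**Theorem 4.** *Fix a bitangent $\Phi$. Problem $(\mathcal P1)$ is NP-hard, even with one task and $S=p_{\max}=\infty$. Unless P = NP, no algorithm attains cost $(1+\epsilon)\mathrm{OPT}$ in time polynomial in the input length and $\log(1/\epsilon)$, even with an energy tolerance of $\epsilon$ per slot.*

*Proof.* See Appendix B. ∎

Thus changing only the rectifier in the problem of [1] makes it NP-hard.

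## V. Energy and Task Allocation Under Arbitrary Deadlines

Without ordered deadlines, the single number $Y_i$ no longer describes the task buffer. Let $\mathrm{OPT}_\epsilon$ be the value of $(\mathcal P1)$ when every $E_i$ is replaced by $(1+\epsilon)E_i$.

**Theorem 5.** *Let the deadlines, $\Phi$, $S$ and $p_{\max}$ be arbitrary, and suppose $\mathrm{OPT}_\epsilon<\infty$. An exactly feasible solution of $(\mathcal P1)$ with cost at most $(1+\epsilon)\mathrm{OPT}_\epsilon$ can be found in a number of steps polynomial in $N$, $K$, $1/\epsilon$ and $\log(2\,\mathrm{OPT}_\epsilon/V_0)$.*

*Proof.* See Appendix C. ∎

**Remark 3.** Suppose that $S=p_{\max}=\infty$ and that, for a constant $q$, $\Phi(z^qP)\ge z\Phi(P)$ for all $z\ge1$ and $P\ge0$. Scaling the powers gives $\mathrm{OPT}_\epsilon\le(1+\epsilon)^q\,\mathrm{OPT}$, so Theorem 5 is then an FPTAS. This covers the rectifier of Example 1. Moreover, the proof does not use convexity of $E_i$. It also applies when each slot must choose between local computing and offloading, so that $E_i=\min(E^{\rm loc},E_i^{\rm offl})$.

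It is natural to ask whether Theorem 3 itself extends to all deadlines, that is, whether $\mathrm{OPT}_\epsilon$ can always be replaced by OPT. The next theorem answers this negatively.

**Theorem 6.** *Unless P = NP, problem $(\mathcal P1)$ with arbitrary deadlines has no FPTAS. This holds for a fixed on–off rectifier and a fixed finite battery, even if all windows but one are pairwise disjoint.*

*Proof.* See Appendix D. ∎

## VI. Concluding Remark

We removed the assumptions of a linear rectifier, an unlimited battery and a common deadline from the offline problem of [1]. Ordered deadlines admit an FPTAS for every rectifier, while exact optimization is NP-hard. Arbitrary deadlines admit the same guarantee with a small energy allowance, which in general cannot be dropped.

The running times are polynomials of high degree, and we have not tried to minimize them or to evaluate the algorithms numerically. Multiple users, indivisible tasks and causal channel knowledge are not treated here.

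## Appendix

### A. Implementation of One Trial of Algorithm 1

*Smallest level.* Unrolling (7) gives
$$Y_i=\min\Big\{Y_s+\sum_{j=s+1}^iX_j(\mu),\ \min_{s<a\le i}\Big(\overline Y_a+\sum_{j=a+1}^iX_j(\mu)\Big)\Big\}.$$
The requirements on $Y_i$ thus amount to $O(N^2)$ inequalities of the form $\sum_{j\in I}X_j(\mu)\ge c$. Those with $I=\emptyset$ hold automatically. The smallest admissible level is the largest positive root of the others, or zero if there is none.

*Best units at a fixed level.* Let $\beta_i(n)$ be the largest battery level reachable at slot $i$ with at most $n$ units. Then $\beta_s(n)=b_s$ and
$$\beta_i(n)=\max_{0\le q\le n}\min\{S,\ \beta_{i-1}(n-q)+e_i(q)-U_i(\mu)\},\tag{10}$$
where negative values are replaced by $-\infty$. This takes $O(NL^2)$ steps. It also tests whether a battery target can be met at level $\mu$.

*Largest level.* If the test fails at $\mu=0$, the trial fails. Otherwise the passing levels form a bounded closed interval $[0,\mu^*]$, because there are finitely many choices of units.

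Following [14], maintain bounds $\mu^-\le\mu^*<\mu^+$, initially $0$ and $\infty$, and run the test symbolically for an unspecified $\mu\in(\mu^-,\mu^+)$. Every finite quantity at stage $i$ has the form $c-\sum_{j=a}^iU_j(\mu)$. Each comparison therefore reduces to comparing a constant with a sum $\sum_{j\in I}U_j(\mu)$ over an interval, and its outcome changes at no more than one level. If that level lies in $(\mu^-,\mu^+)$, test it numerically and update $\mu^-$ or $\mu^+$. The comparison then has one outcome throughout the remaining interval.

At the end, the test has the same result at all levels in $(\mu^-,\mu^+)$. Some of them exceed $\mu^*$, so all of them fail, and $\mu^*=\mu^-$. We have used $O(NL^2)$ numerical tests, hence $O(N^2L^4)$ steps. ∎

### B. Proof of Theorem 4

We reduce from SUBSET SUM. Let $w_1\ge\dots\ge w_N$ be positive integers with sum $W$, and let the target be an integer $T$ with $0<T\le W$. Measure work in nats. Set $\tau=C=1$, $h_i=1/w_i$ and $g_i/\sigma^2=w_i/B$. Offloading with energy $u$ in slot $i$ then executes $B\ln(1+w_iu/B)$ nats, which lies between $w_iu-(w_iu)^2/(2B)$ and $w_iu$. Put
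$$V^*=WP_0+T(P_1-P_0),\qquad Z=\alpha W+\eta V^*,\qquad\gamma=\gamma_0/W^2,$$
where $\gamma_0\in(0,1)$ is a small rational constant that depends only on $\Phi$.

There is one task, with window $\mathcal N$ and size in $[Z-2\gamma,Z-\gamma]$. Choose $B\ge W^2\Phi(P_1)^2/(2\gamma)$, and choose $\zeta$ so that $N((V^*+2)/\zeta)^{1/3}\le\gamma$. All data can be taken rational and of polynomial length.

Suppose a subset sums to $T$. Use received power $P_1$ on it and $P_0$ elsewhere, and spend each harvest immediately on offloading. This costs $V^*$ and suffices for $Z-\gamma$ nats. Using $P_1$ in every slot shows that the instance is feasible in all cases.

Conversely, consider a solution with received powers $Q_i$, cost $V=\sum_iw_iQ_i\le V^*+\gamma$, and an energy credit $\rho\le\gamma/W$ per slot. Its total energy is at most $V^*+2$, so local computing executes at most $\gamma$ nats. Let $u_i$ be the consumption in slot $i$. Since the $w_i$ are nonincreasing, energy causality and summation by parts give $\sum_iw_iu_i\le\sum_iw_i(\Phi(Q_i)+\rho)$. With $\xi_i=\min\{1,|Q_i-P_0|,|Q_i-P_1|\}$, condition (9) yields
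$$Z-4\gamma\le\sum_iw_i\Phi(Q_i)\le\alpha W+\eta V-\kappa\sum_i\xi_i^2.$$
Hence $V\ge V^*-4\gamma/\eta$ and $\xi_i\le\xi\triangleq\sqrt{(\eta+4)\gamma/\kappa}$. For small $\gamma_0$ we have $\xi<1$, so each $Q_i$ is within $\xi$ of $P_0$ or $P_1$. For $I=\{i:|Q_i-P_1|\le\xi\}$, it follows that
$$(P_1-P_0)\Big|\sum_{i\in I}w_i-T\Big|\le W\xi+|V-V^*|\le\sqrt{\frac{(\eta+4)\gamma_0}{\kappa}}+\Big(1+\frac4\eta\Big)\gamma_0.$$
For small $\gamma_0$, the right side is less than $P_1-P_0$, so $I$ sums to $T$.

Thus the optimal cost is at most $V^*$ if a subset exists, and every solution costs more than $V^*+\gamma$ otherwise. An accuracy $\epsilon=\Theta(W^{-3})$ separates the two cases. ∎

### C. Proof of Theorem 5

*A finite battery grid.* Use the units of Section IV-B and put $\epsilon'=\epsilon/(1+\epsilon)$. Let $\mathcal B$ consist of the numbers $q\epsilon'M/N\le S$, where $q\le N^2/\epsilon'$ is a nonnegative integer and $M=\min(S,e_j(n))$ for some $j\in\mathcal N$ and $n\le L$.

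Form a layered graph with nodes $(i,n,b)$, where $0\le i\le N$, $0\le n\le L$ and $b\in\mathcal B$. Join $(i-1,n,b)$ to $(i,n',b')$ if $n'\ge n$ and $u=b+e_i(n'-n)-b'\ge0$. This arc offers capacity $E_i^{-1}(u)$ in slot $i$. The graph has polynomial size. A path from $(0,0,0)$ to $(N,n,b)$ whose capacities suffice for all tasks gives a feasible solution with $n$ units.

Let $V\ge\mathrm{OPT}_\epsilon$. Take a solution that attains $\mathrm{OPT}_\epsilon$ and round its powers up. Denote its harvests by $e_i$, and put $u_i=E_i(x_i)$ and $M_i=\min(S,\max_{j\le i}e_j)$. Let $b_i^\epsilon$, $b_i$ and $b_i^0$ be the battery levels under the consumptions $(1+\epsilon)u_i$, $u_i$ and $0$. Then $b_i^\epsilon\ge0$ and $M_i\le b_i^0\le NM_i$. By induction and concavity of the minimum in (4),
$$b_i\ge\frac{b_i^\epsilon+\epsilon b_i^0}{1+\epsilon}\ge\epsilon'M_i.$$

Set $b_0'=0$, and obtain $b_i'$ by rounding $\min(S,b'_{i-1}+e_i-u_i)$ down to a multiple of $\epsilon'M_i/N$. If $M_i=0$, take $b_i'=b_i=0$. Since $M_i$ is nondecreasing, induction gives $b_i'\ge b_i-i\epsilon'M_i/N\ge0$. Also $b_i'\le b_i^0$, so $b_i'\in\mathcal B$. These levels define a path with capacities at least $x_i$ and with at most $\mathrm{OPT}_\epsilon/\delta+N$ units.

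We output a sufficient path with the fewest units. By Lemma 3 with $c=\mathrm{OPT}_\epsilon$, it remains to prove the following.

**Lemma 4.** *Given two nodes in layers $0$ and $N$ of a layered graph with arc capacities, one can find in polynomial time a path between them whose capacities suffice for all tasks, or decide that none exists.*

*Proof.* Number the tasks so that $f_1\le\dots\le f_K$. Let $v$ and $v'$ lie in layers $s\le t$, and let $a\in\mathcal N$. Consider all paths from $v$ to $v'$, together with all executions in slots $s+1,\dots,t$ of the tasks $j\le k$ with $s<r_j\le t$, each within its window. Define $F_k(v,v',a)$ as the largest capacity left unused in slots $i\ge a$, and as $-\infty$ if no such execution exists.

Computing $F_0$ is a longest path problem. If $r_k\notin(s,t]$, then $F_k=F_{k-1}$. Otherwise put $t'=\min(f_k,t)$, $a^-=\min(a,r_k)$ and $a^+=\max(a,r_k)$. For $v_1$ in a layer of $[s,t']$ and $v_2$ in layer $t'$, let
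$$z_1=F_{k-1}(v,v_1,a^-),\qquad z_2=F_{k-1}(v_1,v_2,a^+),\qquad z_3=F_{k-1}(v_2,v',a).$$
We claim that $F_k(v,v',a)$ is the maximum, over all $v_1,v_2$ with finite $z_1,z_2,z_3$, of
$$\begin{cases}z_1+z_2+z_3-A_k,&\text{if }a\le r_k\text{ and }z_2\ge A_k,\\ z_2+z_3-[A_k-z_1]^+,&\text{if }a>r_k\text{ and }z_1+z_2\ge A_k.\end{cases}\tag{11}$$

To achieve at least the value (11), concatenate the three executions. In the first case, put task $k$ into the capacity counted by $z_2$. In the second, use the capacity counted by $z_1$ first, and then that counted by $z_2$. All capacity so used lies in $\mathcal W_k$.

Conversely, take an optimal path, and always serve the pending task of smallest index without idling. This earliest-deadline-first execution is feasible whenever any execution is. It maximizes the work done in every prefix, and hence the unused capacity in every suffix. Task $k$ does not affect the tasks $j<k$, and none of those is pending at the end of slot $t'$.

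Let $s_1$ be the last layer in $[s,\min(a^+-1,t')]$ at which no task $j<k$ is pending. Let $v_1$ and $v_2$ be the nodes of the path in layers $s_1$ and $t'$. The execution of the tasks $j<k$ splits at these nodes, and it completely fills the slots $s_1+1,\dots,\min(a^+-1,t')$. The capacities it leaves in
$$[a^-,a^+)\cap(s,t'],\qquad[a^+,t'],\qquad[a,N]\cap(t',t]$$
are therefore at most $z_1$, $z_2$ and $z_3$, respectively. Task $k$ takes the earliest free capacity from $r_k$ onward and finishes by $t'$. What remains in slots $i\ge a$ is exactly (11) evaluated at these three capacities. Both the values and the conditions in (11) are monotone, which proves the claim.

The table has polynomial size. The required path exists exactly when $F_K(v,v',1)$ is finite, and it is recovered by backtracking. ∎

### D. Proof of Theorem 6

Take a SUBSET SUM instance $w_1,\dots,w_n$ with sum $W$ and target $0<T\le W$. Each item will offer two energy purchases of equal cost. They differ in how much work goes to one long task and how much to a chain of short tasks.

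*Parameters.* Put $\nu=1/(10W)$, $a_j=\nu w_j$ and $\theta=\nu^2/(40n^2)$. Define
$$m_j=\Big[1+\tfrac\theta2(1-e^{-a_j})-\tfrac34e^{\theta a_j/2}\Big]^{-1},\qquad s_j=\tfrac34m_je^{\theta a_j/2}-2,$$
$$v_j=\tfrac\theta2m_j(1-e^{-a_j}),\qquad G_j=\frac{2e^{a_j}}{\theta m_j},\qquad c_j=\ln\Big(1+\frac2{s_j}\Big)+\ln4.$$
Then $|m_j-4|<0.01$, $|s_j-1|<0.01$ and $0<v_j<\theta$. Direct substitution gives
$$s_j+3-v_j=m_j,\qquad\ln(1+G_jv_j)=a_j,\qquad\ln\frac{m_j}{s_j}=\ln\Big(1+\frac2{s_j}\Big)+\ln\frac43-\frac{\theta a_j}2.\tag{12}$$

*Slots.* Let $\tau=B=C=\sigma^2=1$, $S=2$ and $p_{\max}=\infty$. Let $\Phi(P)=1$ for $P\ge1$, and $\Phi(P)=0$ otherwise. Slot $i$ can thus harvest one packet of unit energy at cost $1/h_i$, and offloading with energy $u$ executes $\ln(1+g_iu)$ nats.

Item $j$ occupies three consecutive cells: left, central and right. Each cell begins with two charging slots, in which a packet costs $1$. A left or right cell then has one working slot, of offloading gain $1$. The central cell has three working slots, of gains $2/s_j$, $G_j$ and $2/s_j$. Call the middle one $o_j$.

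Put $D=12n$. A packet in the first working slot costs $D$ in a left or right cell and $2D$ in a central cell. We call it the cell's *extra packet*. In all other working slots a packet costs $(2n+1)D$.

*Tasks.* Put $o_0=0$, $o_{n+1}=N+1$ and $c_0=0$. For $0\le j\le n$, the window of short task $j$ consists of the slots strictly between $o_j$ and $o_{j+1}$. Its size is $c_j+c_{j+1}-2\theta^2$ if $j<n$, and $c_n-\theta\nu T-2\theta^2$ if $j=n$. The long task has window $\mathcal N$ and size $\nu T$.

Round the offloading gains up, and the sizes in bits down, to rationals. Take $\zeta$ large and the offloading gains of the charging slots small. No slot can consume more than $3$ units of energy. Numbers of polynomial length therefore ensure that rounding, local computing and the charging slots together account for at most $\theta^2$ nats. These effects can only help feasibility.

*Suppose a subset $I$ sums to $T$.* Buy all charging packets, so that every cell starts working with a full battery.

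For $j\notin I$, buy the left and right extra packets, and divide the central cell's energy equally between its outer slots. Item $j$ then supplies $c_j$ nats to each of the short tasks $j-1$ and $j$.

For $j\in I$, buy the central extra packet. Spend $v_j$ in slot $o_j$ and $(3-v_j)/2$ in each outer slot. By (12), item $j$ supplies $a_j$ to the long task and $c_j-\theta a_j/2$ to each of its two short tasks. The long task is thereby completed.

Now rebalance the outer slots of each central cell. Put
$$\varphi_j=\theta\sum_{l\in I,\,l<j}a_l+\frac{\theta a_j}{2}\mathbf 1_{\{j\in I\}}\le\theta.$$
Multiply $1+gu$ by $e^{\varphi_j}$ in the first outer slot and by $2-e^{\varphi_j}$ in the last. Their total energy is unchanged, and the battery does not overflow between them. The first slot gains $\varphi_j$ nats, and the last loses at most $\varphi_j+2\theta^2$.

Item $j$ now supplies $c_j+\theta\sum_{l\in I,\,l<j}a_l$ to task $j-1$, and at least $c_j-\theta\sum_{l\in I,\,l\le j}a_l-2\theta^2$ to task $j$. All short tasks are therefore completed, and
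$$\mathrm{OPT}\le2nD+6n=(2n+\tfrac12)D.$$
Buying all charging and extra packets shows that the instance is feasible whether or not such a subset exists.

*Suppose a solution costs less than $(2n+1)D$.* In the working slots it buys only extra packets, at a total cost of at most $2nD$. Let $I$ be the set of items whose central extra packet is bought. For $|t|\le1/20$, give weight $1$ to work on short tasks and weight $\theta(1+t)<1$ to work on the long task. The required weighted work is
$$2\sum_jc_j-2(n+1)\theta^2+\theta t\nu T.\tag{13}$$

A left or right cell provides at most $\ln3$, plus $\ln\frac43$ if its extra packet is bought. Slot $o_j$ can serve only the long task. By concavity, central cell $j$ therefore provides at most
$$H=2\ln(1+u/s_j)+\theta(1+t)\ln(1+G_jv),$$
where $u$ is the energy of its outer slots and $v$ is that of $o_j$.

If $j\notin I$, then $u+v\le2$. Since $\frac34(1+t)e^{a_j+\theta a_j/2}<1$, we have $\theta(1+t)G_j<2/(s_j+2)$. The maximum of $H$ is thus at $v=0$, and $H\le2\ln(1+2/s_j)$.

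If $j\in I$, then $u+v\le3$. Write $\ln(1+G_jv)=a_j+y$, so that $v-v_j=\theta m_j(e^y-1)/2$. Bounding the first term of $H$ by its tangent at $u=3-v_j$ gives
$$H\le2\ln\frac{m_j}{s_j}-\theta(e^y-1)+\theta(1+t)(a_j+y)\le2\ln\Big(1+\frac2{s_j}\Big)+2\ln\frac43+\theta ta_j+\theta t^2.$$
The last step uses (12) and $(1+t)y-e^y+1\le(1+t)\ln(1+t)-t\le t^2$.

In these bounds, each amount $D$ spent on extra packets contributes one term $\ln\frac43$, so there are at most $2n$ such terms. The total weighted work is hence at most
$$2\sum_jc_j+\theta t\sum_{j\in I}a_j+n\theta t^2+\theta^2.$$
Comparison with (13) yields
$$t\nu\Big(T-\sum_{j\in I}w_j\Big)\le nt^2+(2n+3)\theta.$$
If $\sum_{j\in I}w_j\ne T$, choose $t=\pm\nu/(2n)$ so that the left side is positive. Then $\nu^2/(4n)\le5n\theta=\nu^2/(8n)$, which is false. So $I$ sums to $T$.

Consequently, $\mathrm{OPT}\le(2n+\frac12)D$ if a subset exists, and $\mathrm{OPT}\ge(2n+1)D$ otherwise. An FPTAS run with $\epsilon=1/(6n)$ would decide SUBSET SUM in polynomial time. ∎
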